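# PERIODIC MODULATION INCREASES AUTOCATALYTIC IGNITION RATES AT ANY AMPLITUDE, FREQUENCY AND NOISE LEVEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in an explicit range of parameters, the ignition rate of the two-variable Sel'kov model with a noisy feed is a strictly convex functional of that feed. Every periodic modulation of zero mean therefore increases the rate, whatever its amplitude, frequency and waveform, and at every noise level. Among bounded feeds of given mean and period, the best ones are of on-off type. We also bound the size of the increase for weak noise, show that the reverse transition can be slowed exponentially, and prove that the mean first passage time has a minimum as a function of the frequency.

## I. INTRODUCTION

A bistable chemical system can remain for a very long time in a state of low conversion, and modulating a feed is one of the simplest ways of driving it out. Alarcón, Pérez-Madrid and Rubí [1] studied this possibility in the Sel'kov model. They found that a sinusoidal modulation of amplitude $\epsilon$ raises the time-averaged transition rates by a relative amount proportional to $(\epsilon/D)^2$, where $D$ is the noise level. They also found a minimum of the mean first passage time (MFPT) as a function of the frequency. Their calculation reduces the dynamics to a line and assumes weak noise, slow modulation and small $\epsilon/D$.

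Later theories relax some of these restrictions. The logarithmic susceptibility gives the change of the activation energy at any frequency, to first order in the amplitude [2,3]. At finite amplitude, weak noise rates are expressed through an optimal path which has to be found for each forcing [4,5]. A rigorous prefactor is known for slow forcing in one dimension [6], and the speed-up has been bounded in terms of heat and dynamical activity [7]. We know of no result which decides, for a nonlinear reaction model at finite amplitude, frequency and noise, whether the rate goes up or down. Here we decide this for ignition, the escape from the state poor in autocatalyst.

Our approach is to show that the inputs which fail to ignite the system form a convex set, and then to use the log-concavity of Gaussian measures [8]. The second step goes back to Brascamp and Lieb [9], and it was applied to first passage in linear neuron models by Paninski, Pillow and Simoncelli [10]. The first step is known for cooperative systems with convex drift [11]. The Sel'kov drift is not convex, so it needs a new argument, as does the strictness of the inequality. Related comparisons between periodic and constant coefficients exist for growth rates in parabolic equations [12] and for mean outputs of deterministic systems [13].

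The paper is arranged as follows. In Section II we define the rate and prove that it increases, eq. (17). Section III treats a buffered substrate, the size of the increase and the reverse transition. Section IV deals with the escape time, and Section V with the scope of the results.

## II. THE SEL'KOV MODEL

Let $x=p_X$ and $y=p_Y$ be the pressures of the substrate and the autocatalyst, and let $a=k_1p_A$ and $\beta(t)=k_6p_B(t)$ be their feeds. As in Ref. [1], the modulation acts on $p_B$. The noise enters with the modulated feed, as it does in flow reactor experiments [14]:

$$\dot x=a-k_2x-R,\qquad dy=[\beta(t)-k_5y+R]\,dt+\sqrt{2D}\,dW,\tag{1}$$

$$R(x,y)=k_3x\hat y^2-k_4\hat y^3,\qquad \hat y=\max(y,0).\tag{2}$$

Here $W$ is a Wiener process, $a,k_2,k_3,k_5,D>0$, $k_4\ge0$, and $\beta$ is any bounded measurable function. The use of $\hat y$ switches the reaction off if the additive noise makes $y$ negative. Subscripts $x,y$ denote partial derivatives, and $C,c$ are positive constants which may change from line to line.

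We place an absorbing barrier at $y=L>0$ and assume that

$$3k_4L\le k_3x_1,\qquad\text{where}\quad x_1=\frac{a+k_4L^3}{k_2+k_3L^2},\quad x_2=\frac a{k_2}.\tag{3}$$

For $x\ge x_1$ and $y\le L$, the function $R$ is then nonnegative, nondecreasing in each variable and convex in $y$. Since $a-k_2x_1=R(x_1,L)$, we have $\dot x\ge0$ at $x_1$ and $\dot x\le0$ at $x_2$. The strip $\Sigma=[x_1,x_2]\times(-\infty,L)$ can therefore be left only through the barrier. For an initial state $z\in\Sigma$ we call the exit time $\tau$ and write

$$S_T[\beta]=\Pr(\tau>T),\qquad \Phi_T[\beta]=-\ln S_T[\beta].\tag{4}$$

In this section and in Section IV we require

$$k_2\ge k_5,\qquad 9k_3L^2\le\Big(1-\frac{3k_4L}{k_3x_1}\Big)\big(2k_2-k_5+2k_3x_1L\big),\tag{5}$$

which implies (3). In the variables $s=x+y$ and $y$ the drift is

$$\big(a+\beta-k_2s+(k_2-k_5)y,\ \ \beta-k_5y+R(s-y,y)\big).\tag{6}$$

It is cooperative: each component is nondecreasing in the other variable. By the comparison principle [15], $S_T$ is nonincreasing in $\beta$ and in the initial value of $y$.

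Condition (5) allows the barrier to lie beyond the saddle. Suppose that a constant feed $b$ gives three fixed points $F_-,F_0,F_+$, with ordinates $y_-<y_0<y_+$. For $b,k_4\to0$ this happens when $\Lambda=a\sqrt{k_3/k_2}/k_5>2$. In that limit $\Lambda=\lambda+1/\lambda$ with $\lambda=y_0\sqrt{k_3/k_2}<1$, and the second inequality of (5) at $L=y_0$ reads $9k_2\lambda^2\le2k_2+k_5$. It holds strictly for all $\Lambda\ge2.6$. An example satisfying (5) with $y_0<L<y_+$ is $k_2=k_3=k_5=1$, $k_4=0.1$, $a=4$, $b=0.02$, $L=0.5$.

When $y_0<L<y_+$, absorption is a true change of state. At $(x_1,L)$ both components of (6) with $\beta=b$ are positive, so the deterministic orbit increases to $F_+$ [15]. The orbits from all other points of the barrier stay above this one.

### A. Survival Probability

A trajectory is determined by the accumulated input $G=B+\sqrt{2D}\,W$, where $B(t)=\int_0^t\beta$. Let $\mathcal C_T$ be the set of continuous inputs with $G(0)=0$ for which $y<L$ on $[0,T]$. This set is open in the uniform norm. It is not empty, since some input keeps $y$ constant. We now show that it is convex.

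Take $G_0,G_1\in\mathcal C_T$ and put $G_r=(1-r)G_0+rG_1$ for $0\le r\le1$. Consider times up to the first instant $t_*$ at which one of these trajectories reaches $L$, and define

$$\zeta=\partial_rx,\qquad\eta=\partial_ry,\qquad\sigma=\partial_r^2s,\qquad v=\partial_r^2y-\zeta^2/x.\tag{7}$$

The first derivatives of $R$ are polynomials in $x$ and $\hat y$. Hence $\zeta$ and $\eta$ are Lipschitz in $r$, and the variational equations may be differentiated once more for almost every $r$, with $\partial_r\hat y=\eta\,1_{y>0}$. The input drops out of the second derivatives because it is affine in $r$. Using $\dot\zeta=-(k_2+R_x)\zeta-R_y\eta$ we obtain

$$\dot\sigma=-k_2\sigma+(k_2-k_5)(v+\zeta^2/x),\qquad \dot v=R_x\sigma+(R_y-R_x-k_5)v+Q,\tag{8}$$

where

$$Q=R_{yy}\eta^2+2\Big(R_{xy}+\frac{R_y}x\Big)\zeta\eta+\Big(\frac ax+k_2-k_5+R_y+\frac{k_4\hat y^3}x\Big)\frac{\zeta^2}x.\tag{9}$$

The Hessian of $R$ is indefinite for $y>0$. The purpose of the term $\zeta^2/x$ in (7) is to replace it by the form $Q$, which we claim is nonnegative.

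For $y\le0$ this is clear. For $0<y\le L$ put $q=3k_4y/(k_3x)\in[0,1]$, so that

$$R_{yy}=2k_3x(1-q),\qquad R_y=k_3xy(2-q),\qquad R_{xy}+R_y/x=k_3y(4-q).$$

Since $a/x\ge k_2$, the last bracket in (9) is at least $\frac12(2-q)(2k_2-k_5+2k_3xy)$. Moreover $(4-q)^2\le9(2-q)$ on $[0,1]$. The determinant of $Q$ is therefore nonnegative provided that

$$9k_3\le(1-q)\Big(\frac{2k_2-k_5}{y^2}+\frac{2k_3x}y\Big).$$

The right side is smallest at $(x_1,L)$, where the inequality is (5). This proves $Q\ge0$.

The linear system (8) for $(\sigma,v)$ has nonnegative off-diagonal coefficients, nonnegative sources and zero initial data. Hence $v\ge0$, and $y(t)$ is convex in $r$ for $t\le t_*$. If $t_*\le T$, then $y(t_*)<L$ at $r=0,1$, and thus for all $r$, which is a contradiction. So $\mathcal C_T$ is convex.

The law $\mu$ of $\sqrt{2D}\,W$ satisfies $\mu((1-r)E_0+rE_1)\ge\mu(E_0)^{1-r}\mu(E_1)^r$ for open sets $E_0,E_1$ [8]. Since $S_T=\mu(\mathcal C_T-B)$, we find

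$$\Phi_T[(1-r)\beta+r\beta']\le(1-r)\Phi_T[\beta]+r\Phi_T[\beta'].\tag{10}$$

The set $\mathcal C_T$ contains a ball, and every ball has positive measure. Thus $\Phi_T$ is locally bounded as a function of $B$. Being convex, it is continuous in the uniform norm.

### B. Reaction Rate

Let $Y$ be the Ornstein–Uhlenbeck process obtained by dropping $R$ from the equation for $y$, and let $x$ solve its own equation along $Y$. Put $H=k_3x\hat y^3/3-k_4\hat y^4/4$, so that $H_y=R$. By Girsanov's theorem and Itô's formula for $H$, surviving paths of (1) have density $e^{A_T}$ with respect to those of $Y$, where

$$2DA_T=[H]_0^T-\int_0^T\Big\{H_x(a-k_2x-R)+DR_y+R(\beta-k_5\hat Y)+\tfrac12R^2\Big\}dt.\tag{11}$$

All terms are polynomials in the bounded quantities $x$, $\hat Y$ and $\beta$. Hence $|A_T|\le C(1+T)$. Two solutions $x$ along the same path approach each other at least as fast as $e^{-k_2t}$. A change of $x(0)$ therefore alters $A_T$, and with it $\Phi_T$, by at most a constant independent of $T$.

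Gaussian variables with nonnegative covariances are associated, meaning that any two decreasing events are nonnegatively correlated [16]. Fix $z'=(x',y')\in\Sigma$ and apply this to the events $\max_{[0,1]}Y<L$ and $Y(1)\le y'$. The probability of the second is bounded below uniformly in $Y(0)<L$. Since $A_1$ is bounded,

$$\Pr(\tau>1,\ y(1)\le y')\ge c\Pr(\tau>1)$$

for all initial states. From any state with $y\le y'$ the survival probability is at least $c$ times that from $z'$, by monotonicity in $y$ and the preceding paragraph. Writing $\beta_t=\beta(\cdot+t)$, the Markov property gives

$$\Phi_{t+T}[\beta;z]\le\Phi_t[\beta;z]+\Phi_T[\beta_t;z']+C,\qquad t\ge1.\tag{12}$$

The constant does not depend on $t$ or $T$, and it depends on $\beta$ only through a bound on $|\beta|$.

Now let $\beta$ have period $P$. We may take $P\ge1$ by passing to a multiple. By (12) the sequence $\Phi_{nP}+C$ is subadditive, so the following limit exists:

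$$K[\beta]=\lim_{T\to\infty}\frac{\Phi_T}T=\inf_n\frac{\Phi_{nP}+C}{nP}.\tag{13}$$

Letting $T\to\infty$ in (12), and then exchanging the roles of $(\beta,z)$ and $(\beta_t,z')$, shows that $K$ depends neither on the initial state nor on the initial phase. It is the time average of the instantaneous rate $-\dot S/S$, and hence the exact counterpart of the averaged rate in Ref. [1].

### C. Periodically Modulated Sel'kov Model

Write $\beta=b+f$, where $f$ is periodic with zero mean. The average of $f_\theta$ over the phase $\theta$ vanishes, so (10) and Jensen's inequality give

$$\Phi_T[b]\le\frac1P\int_0^P\Phi_T[b+f_\theta]\,d\theta.\tag{14}$$

The integrand is at most $\Phi_T[\sup\beta]$. Dividing by $T$ and using dominated convergence, we obtain $K[b+f]\ge K[b]$. By (10), $K$ is also convex.

To make these statements strict, fix bounded $P$-periodic functions $\beta$ and $h\ne0$, and put $K(\epsilon)=K[\beta+\epsilon h]$. We will show that $K(\epsilon)$ is not affine on any interval. As a function of the phase of $h$, the number $\gamma=\int_0^Pe^{-k_5(P-t)}h(t)\,dt$ has Fourier coefficients which are nonzero multiples of those of $h$. By choosing the phase and the sign of $h$ we may thus assume $\gamma>0$.

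The noise does not smooth the variable $x$ directly. We use instead the fact that $x$ contracts, and work with holomorphic functions as in Ruelle's treatment of expanding maps [17]. Along a surviving path $x(P)=\alpha x(0)+\alpha'$, with $0<\alpha\le e^{-k_2P}$ and $|\alpha'|\le C$. For large $\rho>x_2$ this map sends the complex disc $|x|\le\rho$ into $|x|\le\vartheta\rho$, with $\vartheta<1$. Let $\mathcal H$ be the Hilbert space of functions

$$\psi=\sum_{n\ge0}(x/\rho)^n\psi_n(y),\qquad\|\psi\|^2=\sum_n\int_{-\infty}^L|\psi_n|^2m\,dy,\qquad m(y)=e^{-k_5y^2/2D}.$$

For complex $\epsilon$ define

$$(\mathcal P_\epsilon\psi)(x,y)=\mathrm E\big[1_{\{\max_{[0,P]}Y<L\}}\,Z_\epsilon\,e^{A_P}\,\psi(x(P),Y(P))\big].\tag{15}$$

Here $Y$ has feed $\beta$, the exponent $A_P$ is (11) with $\beta+\epsilon h$ in place of $\beta$, and

$$Z_\epsilon=\exp\Big(\frac{\epsilon}{\sqrt{2D}}\int_0^Ph\,dW-\frac{\epsilon^2}{4D}\int_0^Ph^2dt\Big).$$

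For real $\epsilon$ and $z\in\Sigma$ we have $S_{nP}[\beta+\epsilon h]=(\mathcal P_\epsilon^n1)(z)$.

On the disc $|A_P|\le C(1+|\epsilon|)$, and $|Z_\epsilon|=Z_{\mathrm{Re}\,\epsilon}\,e^{C(\mathrm{Im}\,\epsilon)^2}$. Under the weight $Z_{\mathrm{Re}\,\epsilon}$, the variable $Y(P)$ has density $p(y,y'-\delta)$. Here $p$ is the Gaussian transition density for zero feed and $\delta=\mathrm{const}+\gamma\,\mathrm{Re}\,\epsilon$. The kernel acting on $\psi_n$ is thus bounded by $\vartheta^np(y,y'-\delta)$ times these exponential factors. Summing over $n$, we bound the Hilbert–Schmidt norm by

$$\|\mathcal P_\epsilon\|_{HS}^2\le e^{C(1+|\epsilon|+(\mathrm{Im}\,\epsilon)^2)}\iint_{y'<L}\frac{p(y,y'-\delta)^2m(y)}{m(y'-\delta)}\;e^{k_5(2\delta y'-\delta^2)/2D}\,dy\,dy'.\tag{16}$$

By Mehler's formula the fraction is an integrable Gaussian in $(y,y'-\delta)$. The bound is therefore locally uniform in $\epsilon$, and $\mathcal P_\epsilon$ is an entire family of compact operators. The restriction $y'<L$ gives $\|\mathcal P_\epsilon\|\le e^{C\epsilon-c\epsilon^2}$ as $\epsilon\to+\infty$. The same kernel bound shows that $\ell(\psi)=(\mathcal P_\epsilon\psi)(z)$ is a bounded functional on $\mathcal H$.

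For real $\epsilon$ and small $\xi$ we have

$$\sum_{n\ge0}S_{(n+1)P}\,\xi^n=\ell\big((1-\xi\mathcal P_\epsilon)^{-1}1\big).$$

By compactness the right side is meromorphic in the plane. The series has positive coefficients and radius of convergence $e^{PK(\epsilon)}$, so by Pringsheim's theorem it is singular at that point. Hence $1-e^{PK(\epsilon)}\mathcal P_\epsilon$ is not invertible.

Suppose that $K(\epsilon)=\kappa_0+\kappa_1\epsilon$ on an interval. By the analytic Fredholm theorem [18], the operator $1-e^{P(\kappa_0+\kappa_1\epsilon)}\mathcal P_\epsilon$ is invertible either outside a discrete set or nowhere. The interval excludes the first case. The second is also impossible, because the operator tends to the identity as $\epsilon\to+\infty$. We have thus proved our main result.

*Under condition (5), and for every $D>0$, the rate $K$ is strictly convex on the bounded feeds of any given period. If $f$ is bounded, periodic, of zero mean and not almost everywhere zero, then*

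$$K[b+f]>K[b],\tag{17}$$

*and $K[b+\epsilon f]$ is strictly increasing in $\epsilon\ge0$.*

Strict convexity also determines the form of the best modulation. Fix the period, the mean and the bounds $0\le\beta\le\beta_{\max}$. The admissible feeds form a weak-\* compact convex set, on which weak-\* convergence implies locally uniform convergence of $B$. By (13), $K$ is an infimum of continuous functions there, so it attains its maximum. A maximizer must be an extreme point. A feed taking intermediate values on a set of positive measure is not extreme, since a small function of zero mean can be both added and subtracted. Hence *every optimal feed takes only the values $0$ and $\beta_{\max}$, almost everywhere.*

## III. LIMITING REGIMES

We now allow either ordering of $k_2$ and $k_5$, including the ordering $k_5>k_2$ of Ref. [1]. In Subsections A and B we keep (3) and drop (5). When $k_5>k_2$, we read $K[b+f]$ as the lower limit of $\Phi_T/T$ and $K[b]$ as the upper limit.

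### A. Buffered Substrate

If $x$ is held at the value $x_i$ $(i=1,2)$, we obtain a one-variable model with drift $u_i+f$, where

$$u_i(y)=b-k_5y+R(x_i,y).\tag{18}$$

Its rate $K_i$ obeys all the conclusions of Section II under (3) alone, that is, for any barrier up to the inflection point of the cubic. Indeed, $\partial_r^2y$ now solves a scalar linear equation with source $R_{yy}\eta^2\ge0$, and the remaining arguments apply with the variable $x$ omitted.

In the full model $0\le R(x_2,y)-R(x,y)\le d$ on $\Sigma$, with $d=k_3L^2R(x_1,L)/k_2$. Scalar comparison gives

$$K[b+f]-K[b]\ge K_2[b-d+f]-K_2[b].\tag{19}$$

Let the substrate be in excess, so that $k_3\to0$ with $k_3x_2>3k_4L$ and the other rate constants fixed. Then $K_2$ does not change and $d\to0$. By convexity $K_2$ is continuous under constant shifts, so the right side of (19) has a positive limit. *For any $k_2$, $k_5$, $D$ and $f\neq0$, inequality (17) therefore holds once the substrate is in sufficient excess.*

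### B. Size of the Increase for Weak Noise

Assume that $u_1(L)>0$, as is the case for $y_0<L<y_+$, and that $u_2$ is negative somewhere below $L$. Each $u_i$ is then negative exactly between two simple zeros in $y<L$. The integral of $-u_i$ between them is the barrier height $\Delta_i$.

Let $y_*(t)$ solve $\dot y_*=-u_1(y_*)$ between the zeros of $u_1$, and put $\phi=\dot y_*$. Then $\phi>0$, $\dot\phi=-u_1'(y_*)\phi$ and $\int\phi^2dt=\Delta_1$. Define

$$\chi=\max_\theta\int_{-\infty}^\infty\phi(t)f(t+\theta)\,dt,\tag{20}$$

which is the first order barrier reduction of Ref. [2]. We translate $y_*$ so that the maximum is attained at $\theta=0$.

Since $x\ge x_1$ and $u_1$ lies above its tangents, we have before absorption

$$d\,[\phi\,(y-y_*)]\ge\phi\,[(f-2\phi)\,dt+\sqrt{2D}\,dW].\tag{21}$$

Divide the time axis into windows of length $2M$, with $M$ a multiple of $P$, and center a copy of $y_*$ in each. Because $R\ge0$, we have $y\ge Y$ when both are driven by the same noise. Call a window good if, at its start, $Y$ is at most one unit below its mean. Integrating (21), we see that survival through a good window requires

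$$\sqrt{2D}\int_{-M}^M\phi\,dW\le2\Delta_1-\chi+o(1).\tag{22}$$

The term $o(1)$ is deterministic, does not depend on $D$ or on the window, and vanishes as $M\to\infty$.

The left side of (22) is independent of the past and Gaussian, with variance $2D(\Delta_1+o(1))$. Let $w$ be the probability that (22) fails. The probability of surviving $n$ windows, at least half of them good, is at most $(1-w)^{n/2}$. The values of $Y$ at the starts of the windows form a Gaussian vector whose covariance matrix has norm at most $CD$. For small $D$, the chi-square tail bound then shows that half or more of the windows are bad with probability at most $e^{-n}$. Hence $K[b+f]\ge w/4M$.

Without modulation, $K[b]\le K_2[b]=e^{-(\Delta_2+o(1))/D}$ as $D\to0$, by the Arrhenius law [19]. Letting first $D\to0$ and then $M\to\infty$ in the Gaussian tail $w$, we obtain

$$\liminf_{D\to0}D\ln\frac{K[b+f]}{K[b]}\ \ge\ \chi-\frac{\chi^2}{4\Delta_1}-(\Delta_1-\Delta_2),\tag{23}$$

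where $\chi$ is replaced by $2\Delta_1$ if it exceeds that value. The last term accounts for depletion and vanishes when the substrate is buffered. The logarithmic susceptibility thus provides a rigorous bound at every amplitude.

For $k_4=0$ and $f=\epsilon\sin\omega t$, the path $y_*$ is a logistic curve, and

$$\Delta_1=\frac{\nu^3}{6k_3^2x_1^2},\qquad\chi=\frac{\pi|\epsilon|\omega}{k_3x_1\sinh(\pi\omega/\nu)},\qquad\nu=(k_5^2-4bk_3x_1)^{1/2}.\tag{24}$$

### C. The Reverse Transition

In the theory of Ref. [1] the rates increase in both directions. We now show that this does not extend to all modulations. The mechanism is vibrational stabilization [20].

Take $k_2=k_3=k_5=1$, $k_4=0$, $a=1.681$ and $b=0.144$. Without noise or modulation, $s$ relaxes to $\bar s=1.825$, and there

$$\dot y=-(y-0.225)(y-y_c)^2,\qquad y_c=0.8.\tag{25}$$

Thus $F_0$ and $F_+$ merge at $y_c$. Let $\tau'$ be the first time at which $y$ falls to $1/2$.

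Apply $f=\epsilon\sin\omega t$. Let $g_1,g_2$ be the periodic solutions of zero mean of $\dot g_1+g_1=\sin\omega t$ and $\dot g_2=\sin\omega t+y_c^2g_1$. Put $N=(\bar s-3y_c)g_2^2+2y_cg_1g_2$. Since $g_2=g_1+(1+y_c^2)\int g_1$, the time average of $N$ is

$$\langle N\rangle=\langle g_1^2\rangle\big(1.025-1.54652/\omega^2\big),\tag{26}$$

which is positive for $\omega\ge5/4$. Fix such a frequency and let $\dot g_3=N-\langle N\rangle$. Along $s_\epsilon=\bar s+\epsilon g_1$ and $y_\epsilon=y_c+\epsilon g_2+\epsilon^2g_3$, the drift of $y$ exceeds $\dot y_\epsilon$ by $\epsilon^2\langle N\rangle+O(\epsilon^3)$.

Fix a small $\epsilon>0$ and then a small $\delta>0$. The deterministic flow crosses the boundary of the region

$$|s-s_\epsilon(t)|\le\delta,\qquad y_\epsilon(t)\le y\le1$$

strictly inward, and this remains true for all nearby parameters. A trajectory starting in the region is back in it after one period, without having reached $1/2$, unless the increment of $\sqrt{2D}\,W$ exceeds a fixed size during that period. There is therefore a $\Gamma>0$, uniform over nearby parameters, such that $\mathrm E\,\tau'\ge c\,e^{2\Gamma/D}$ from any point of the region.

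Now remove the modulation. At the reference parameters, every orbit from the compact set $\mathcal K=\{x\ge0,\ y\ge1/2,\ s\le3\}$ lies below the orbit from $(s,y)=(3,3)$, which converges to $(\bar s,y_c)$. After a long enough wait, lower the feed by $\kappa$ for one unit of time, where $0<\kappa^2/4<\Gamma$. This leaves $s<\bar s$ and $y<y_c$, and by (25) $y$ then falls below $1/2$ in bounded time. By continuity, the same input works for nearby parameters and for all inputs in a small uniform ball around it.

By the Cameron–Martin formula, the noise lies in this ball with probability at least $e^{-\Gamma/D}$ for small $D$. After a failed attempt, the mean time to return to $\mathcal K$ or be absorbed is bounded, because the drift of $s$ is bounded above and is less than $-1$ for $s\ge3$. Hence $\mathrm E\,\tau'\le Ce^{\Gamma/D}$, and

$$\frac{\mathrm E\,\tau'[b+f]}{\mathrm E\,\tau'[b]}\ge c\,e^{\Gamma/D}\tag{27}$$

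for small $D$, throughout a neighborhood of the reference parameters. This neighborhood contains bistable systems, obtained by raising $b$ slightly. By further perturbation it contains bistable systems with $k_4>0$ and $k_5>k_2$. In these systems *the modulation slows the escape from $F_+$ exponentially.*

## IV. ESCAPE-TIME DISTRIBUTION AND MEAN FIRST PASSAGE TIME

We return to ignition under condition (5). Everything in this section also holds for the buffered model.

Equation (14) constrains the escape-time distribution at all times: the geometric mean of the survival probability over the initial phase never exceeds its unmodulated value. By (17), the tail is exponentially thinner for every initial phase.

The MFPT is $\int_0^\infty S_T\,dT$. Denote it by $\mathcal T(\omega)$ for the feed $b+\epsilon\sin\omega t$, and by $\mathcal T_0$ for the feed $b$. On constant feeds $K$ is nonnegative, nondecreasing and strictly convex, hence positive. This gives the bound $S_T\le S_T[b-|\epsilon|]\le Ce^{-cT}$, uniformly in $\omega$.

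The accumulated modulation $\epsilon(1-\cos\omega t)/\omega$ tends to zero on bounded intervals both as $\omega\to0$ and as $\omega\to\infty$. By the continuity of $\Phi_T$ and dominated convergence, $\mathcal T$ is continuous and

$$\lim_{\omega\to0}\mathcal T(\omega)=\lim_{\omega\to\infty}\mathcal T(\omega)=\mathcal T_0.\tag{28}$$

Consider next the ramp $\beta(t)=b+rt$. For $T>0$, the quantity $\Phi_T$ is convex and nondecreasing in $r$. It is real analytic by the Cameron–Martin formula, and it is unbounded as $r\to\infty$ because $y\ge Y$. Its derivative at $r=0$ must be positive, since otherwise it would be constant for $r\le0$ and hence for all $r$.

Let $\epsilon>0$ and $\omega\le1$. The modulation is nonnegative up to time $\pi/\omega$, and it is at least $\epsilon\omega t/2$ on $[0,1]$. Therefore

$$\mathcal T_0-\mathcal T(\omega)\ge\int_0^1\big(S_T[b]-S_T[b+\epsilon\omega t/2]\big)\,dT-Ce^{-c/\omega}.\tag{29}$$

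By Fatou's lemma the integral is at least $c\,\omega$ for small $\omega$, so the right side is then positive. Together with (28), this proves that *for every $\epsilon>0$, every $D>0$ and every initial state, the MFPT attains a minimum below $\mathcal T_0$ at a finite nonzero frequency.* For $\epsilon<0$ the same argument, with the inequalities reversed, gives a maximum above $\mathcal T_0$.

## V. DISCUSSION

We have shown that the increase of the ignition rate found perturbatively in Ref. [1] is an exact property of the two-variable, nonpotential Sel'kov model in the range (5). No elimination of variables and no smallness of the noise, the frequency or the amplitude is needed. A constant feed is the unique worst periodic feed of a given mean, the rate grows strictly with the amplitude, and the best bounded feeds switch between their extreme values.

The cause of the increase is the convexity of autocatalysis. It requires no matching between the period and the Kramers time, so it is more general than stochastic resonance. The minimum of the MFPT likewise occurs at every noise level, and reversing the sign of the signal produces a maximum. Such a minimum is therefore not by itself evidence of a resonance with the noise.

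Some restriction to the convex part of the kinetics is necessary, as (27) shows. Two other restrictions may be due to our method. First, we have taken the noise to act through the modulated feed, which leaves out independent noise in the substrate and the molecular noise of the master equation. Second, for $k_5>k_2$ we have proved the increase only for weak depletion, through (19) and (23), and the admissible depletion depends on the waveform. Whether (17) holds in that case for all waveforms at once remains open.

## REFERENCES

[1] T. Alarcón, A. Pérez-Madrid and J. M. Rubí, *Periodic modulation induced increase of reaction rates in autocatalytic systems*, arXiv preprint (January 1998).

[2] V. N. Smelyanskiy, M. I. Dykman and B. Golding, Phys. Rev. Lett. **82**, 3193 (1999); M. I. Dykman *et al.*, Chaos **11**, 587 (2001).

[3] M. Assaf, A. Kamenev and B. Meerson, *Population extinction in a time-modulated environment*, arXiv:0807.4812.

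[4] J. Lehmann, P. Reimann and P. Hänggi, Phys. Rev. Lett. **84**, 1639 (2000).

[5] N. Ben-Shachar, R. J. Rousseau, M. L. Roukes and M. I. Dykman, *Pulse-assisted interstate switching in fluctuating systems*, arXiv:2612.21303.

[6] N. Berglund, *An Eyring–Kramers law for slowly oscillating bistable diffusions*, arXiv:2007.08443.

[7] D. Santolin and G. Falasco, *Accelerating stochastic processes through nonequilibrium driving: Thermodynamic constraints on the maximum speed-up*, arXiv:2609.03179.

[8] A. Prékopa, Acta Sci. Math. (Szeged) **32**, 301 (1971); C. Borell, Ark. Mat. **12**, 239 (1974).

[9] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[10] L. Paninski, J. W. Pillow and E. P. Simoncelli, Neural Comput. **16**, 2533 (2004).

[11] A. Rantzer and B. Bernhardsson, *Control of convex-monotone systems*, Proc. 53rd IEEE Conference on Decision and Control (2014).

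[12] V. Hutson, W. Shen and G. T. Vickers, Proc. Amer. Math. Soc. **129**, 1669 (2001).

[13] R. Massas and M. Margaliot, arXiv:2606.23149 and arXiv:2608.15214.

[14] A. Guderian, G. Dechert, K.-P. Zeyer and F. W. Schneider, J. Phys. Chem. **100**, 4437 (1996).

[15] H. L. Smith, *Monotone Dynamical Systems* (AMS, Providence, 1995), Chap. 3.

[16] L. D. Pitt, Ann. Probab. **10**, 496 (1982).

[17] D. Ruelle, Invent. Math. **34**, 231 (1976).

[18] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I* (Academic Press, New York, 1980), Theorem VI.14.

[19] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed. (Springer, Berlin, 2012).

[20] R. E. Bellman, J. Bentsman and S. M. Meerkov, IEEE Trans. Automat. Control **31**, 710 (1986).
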